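# A midpoint proof of the algorithmic monoculture theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleinberg and Raghavan proved that adopting a shared, more accurate ranking algorithm can be strictly dominant for two competing firms and yet lower social welfare. We give a short proof of their theorem. It chooses the algorithm's accuracy so that one payoff is the average of two others, which gives strict dominance and the welfare loss at once. Separately, we give short proofs that the standard ranking models satisfy the hypotheses. These cover Gaussian noise with any number of candidates, a case Kleinberg and Raghavan left open.

## 1. Setting and results

There are $n$ candidates with values $x_1>\dots>x_n$. The vector $x$ is drawn from a distribution $\mathcal D$, with $\mathbb E|x_i|<\infty$ so that expected utilities exist. A ranking $\pi$ lists the candidates as $\pi_1,\dots,\pi_n$. Write $\operatorname{top}(\pi\setminus i)$ for the value of its highest-ranked candidate other than $i$.

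Given $x$, a ranking of accuracy $\theta>0$ is drawn from a distribution $\mathcal F_\theta$. Different draws are independent given $x$. Each of two firms chooses one of two strategies:

- **H:** use its own human evaluator's ranking, of accuracy $\theta_H$.
- **A:** use the algorithm's ranking, of accuracy $\theta_A$. This is a single draw, shared by the firms that choose A.

The firms move in uniformly random order, and each hires its highest-ranked available candidate. A firm's utility is the expected value of its hire. Welfare is the sum of the two utilities.

The first two hypotheses are required for each fixed $x$.

- **(C) Continuity and consistency.** The probability of each ranking is continuous in $\theta$, and that of the true ranking tends to $1$ as $\theta\to\infty$.
- **(M) Monotonicity.** For $\pi\sim\mathcal F_\theta$, the mean $\mathbb E\,x_{\pi_1}$ is strictly increasing in $\theta$, and each $\mathbb E\operatorname{top}(\pi\setminus i)$ is nondecreasing in $\theta$.

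In the other two, expectations also average over $x\sim\mathcal D$.

- **(P1) Preference for the first position.** For all $\theta$ and $\pi,\sigma\sim\mathcal F_\theta$,
$$\mathbb E[x_{\pi_1}-x_{\pi_2}\mid \pi_1\ne\sigma_1]>0.$$
- **(P2) Preference for weaker competition.** For all $\theta'>\theta$, with $\sigma\sim\mathcal F_{\theta'}$ and $\pi,\tau\sim\mathcal F_\theta$,
$$\mathbb E\operatorname{top}(\pi\setminus\sigma_1)<\mathbb E\operatorname{top}(\pi\setminus\tau_1).$$

**Theorem 1** (Kleinberg and Raghavan [1, Theorem 1]). *Assume (C), (M), (P1) and (P2). For every $\theta_H$ there is $\theta_A>\theta_H$ such that A is strictly dominant for both firms, but welfare is strictly higher when both use H than when both use A.*

The statement in [1] also assumes differentiability in $\theta$, and monotonicity after deleting any set of candidates. Neither is needed, so Theorem 1 contains that statement.

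### Previous work

The proof in [1] finds an accuracy at which a firm is indifferent between A and H against a rival using A. It proves the welfare loss there, under weak dominance, and then perturbs the accuracy to obtain strict dominance. I know of no simpler published proof.

Most of the length of [1] goes into verifying (P1) and (P2). This is done for Gaussian and Laplace noise with three candidates [1, Theorem 2], and for the Mallows model [1, Theorem 3]. The Gaussian case with more candidates is posed there as an open question.

R. Kleinberg, Sinanaj and Tardos [2] restate these results, still with three candidates in the Gaussian case. They prove a complementary bound of 2 on the price of anarchy. Garg [3] reports a Lean formalization of [1], in a project that follows the source proofs where possible. I have not inspected that code.

### What is new

The first contribution is the proof of Theorem 1 in Section 2. It uses no lemmas, no weak-dominance stage and no perturbation.

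The second is a short proof of the following result, in Sections 3–5, where the models are defined. The proof of Theorem 1 does not depend on it.

**Theorem 2.** *For every $\mathcal D$, hypotheses (C), (M), (P1) and (P2) hold for:*

1. *Gaussian or logistic noise, with any $n\ge3$;*
2. *Laplace noise, with $n=3$;*
3. *the Mallows model, with any $n\ge3$.*

*Moreover, (P2) holds for every $n\ge3$ and every positive log-concave noise density.*

Gaussian noise with $n>3$, logistic noise, and the last sentence go beyond [1]. The restriction $n\ge3$ is necessary, since (P1) fails by symmetry when $n=2$.

## 2. Proof of Theorem 1

Fix $\theta_H$ and let $\theta_A\ge\theta_H$ vary. Let $\sigma$ be the algorithm's ranking and let $\pi,\tau$ be the human rankings. A firm moves first or second with equal probability, so twice its utility is as follows.

| | Rival uses H | Rival uses A |
|---|---|---|
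| **Firm uses H** | $R=\mathbb E[x_{\pi_1}+\operatorname{top}(\pi\setminus\tau_1)]$ | $S=\mathbb E[x_{\pi_1}+\operatorname{top}(\pi\setminus\sigma_1)]$ |
| **Firm uses A** | $T=\mathbb E[x_{\sigma_1}+\operatorname{top}(\sigma\setminus\tau_1)]$ | $P=\mathbb E[x_{\sigma_1}+x_{\sigma_2}]$ |

Welfare is $R$ when both firms use H and $P$ when both use A. So the theorem asks for the prisoner's dilemma ordering
$$T>R>P>S.$$
For every $\theta_A>\theta_H$, (M) gives $T>R$ (condition on $x$ and $\tau_1$), and (P2) gives $R>S$. **It therefore suffices to find $\theta_A>\theta_H$ with $P=(R+S)/2$.**

*At $\theta_A=\theta_H$, we have $P<(R+S)/2$.* Here the three rankings have the same law. Hence $R=S$ and, by (P1),
$$S-P=\mathbb E[\operatorname{top}(\pi\setminus\sigma_1)-x_{\pi_2}]
=\mathbb E\big[(x_{\pi_1}-x_{\pi_2})\mathbf 1_{\pi_1\ne\sigma_1}\big]>0.$$

*For large $\theta_A$, we have $P>(R+S)/2$.* By (C) and dominated convergence,
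$$P\to\mathbb E[x_1+x_2],\qquad S\to\mathbb E[x_{\pi_1}+\operatorname{top}(\pi\setminus1)].$$
The first limit is the best possible welfare, so it is at least $R$. It strictly exceeds the second limit, because $\operatorname{top}(\pi\setminus 1)\le x_2$ and the strict increase in (M) forces $\mathbb E\,x_{\pi_1}<\mathbb E\,x_1$.

The payoffs are continuous in $\theta_A$, again by (C) and dominated convergence. The intermediate value theorem gives the required $\theta_A$. ∎

**Comparison with [1].** The outer inequalities and the use of continuity are as in [1]. The change is to solve $P=(R+S)/2$ instead of $P=S$. A solution of $P=S$ must still be perturbed. It must also be selected with care, since $P-S$ need not become positive just to the right of an arbitrary zero. In contrast, every solution of $P=(R+S)/2$ above $\theta_H$ already proves the theorem.

## 3. A criterion for weaker competition

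We turn to Theorem 2. From now on $n\ge3$ and $x$ is fixed. The strict inequalities we prove can then be averaged over any $\mathcal D$. For $\pi,\sigma\sim\mathcal F_\theta$, put
$$p_i=\Pr(\pi_1=i),\qquad u_i=\mathbb E\operatorname{top}(\pi\setminus i).$$
As in Section 2, (P1) amounts to the positivity of
$$\Delta:=\mathbb E\big[(x_{\pi_1}-x_{\pi_2})\mathbf 1_{\pi_1\ne\sigma_1}\big]=\sum_k p_ku_k-\mathbb E\,x_{\pi_2}.\tag{1}$$

The difficulty in (P2) is that $u_i$ need not be monotone in $i$. We avoid it by comparing each candidate with the average of all better candidates.

**Lemma 3.** *Condition (P2) holds if, for each $j=2,\dots,n$:*

- **(a)** *$\sum_{i<j}(p_i-p_j)$ is strictly increasing in $\theta$;*
- **(b)** *$\sum_{i<j}(u_j-u_i)>0$ for every $\theta$.*

*Proof.* For $\theta'>\theta$, let $d=p(\theta')-p(\theta)$ and $u=u(\theta)$. Condition (P2) says $\langle d,u\rangle<0$. The vectors
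$$e_j=(\underbrace{1,\dots,1}_{j-1},\,-(j-1),\,0,\dots,0),\qquad j=2,\dots,n,$$
form an orthogonal basis of the vectors with coordinate sum zero, and $d$ is such a vector. By (a) and (b), $\langle d,e_j\rangle>0>\langle u,e_j\rangle$. Hence
$$\langle d,u\rangle=\sum_{j=2}^n\frac{\langle d,e_j\rangle\langle u,e_j\rangle}{\|e_j\|^2}<0.\qquad∎$$

The $e_j$ are the classical Helmert vectors. The lemma is a form of Chebyshev's inequality for sequences that are monotone in mean, an idea due to Biernacki [4].

We also use the standard likelihood-ratio comparison.

**(LR)** *Let $\alpha_i,\beta_i$ be positive weights on a set of at least two candidates, with $\alpha_i/\beta_i$ strictly decreasing in $i$. Then the $\alpha$-weighted mean of the values exceeds the $\beta$-weighted mean.*

Indeed, after clearing denominators, the difference is $\sum_{i<k}(x_i-x_k)(\alpha_i\beta_k-\alpha_k\beta_i)>0$.

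## 4. Additive noise

In a random utility model, candidates are ranked by the scores $X_i=\theta x_i+\varepsilon_i$. The $\varepsilon_i$ are independent, with common density $f$ and distribution function $F$. Rescaling the noise only rescales $\theta$.

Assume that $f$ is positive on $\mathbb R$ and log-concave, hence continuous and bounded. The Gaussian, logistic and Laplace densities all qualify. Put $r=f/F$. Then
$$\frac1{r(z)}=\int_0^\infty\frac{f(z-s)}{f(z)}\,ds.\tag{2}$$
Log-concavity makes the integrand nondecreasing in $z$, so $r$ is nonincreasing. Write $r_i(m)=r(m-\theta x_i)$ and $F_i(m)=F(m-\theta x_i)$. Thus $r_i\ge r_j$ for $i<j$.

### 4.1 Weaker competition

We check the two conditions of Lemma 3.

**Condition (a).** Differentiate
$$p_i=\int f(z)\prod_{k\ne i}F\big(z+\theta(x_i-x_k)\big)\,dz$$
in $\theta$. This may be done under the integral because $f$ is bounded. Substituting $m=z+\theta x_i$ gives
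$$p_i'=\sum_{k\ne i}c_{ik},\qquad c_{ik}=(x_i-x_k)\int r_i(m)r_k(m)\prod_{l=1}^n F_l(m)\,dm.$$
We have $c_{ik}=-c_{ki}>0$ for $i<k$, and $c_{ik}\ge c_{jk}$ for $i<j<k$. So, for fixed $j\ge2$,
$$\sum_{i<j}p_i'=\sum_{i<j}\sum_{k\ge j}c_{ik}>(j-1)\sum_{k>j}c_{jk}\ge(j-1)p_j'.$$

**Condition (b).** Delete candidate $j$, and let $a$ and $b$ be the winner and runner-up among the rest. Then $u_j=\mathbb E\,x_a$.

For $i<j$, *demote* $i$ by lowering its value to $x_j$ while keeping its noise. The resulting pool is distributed as the original pool with $i$ deleted. So $u_j-u_i$ is the expected drop in the winner's value caused by demoting $i$.

Demoting anyone other than $a$ causes no drop. Hence $\sum_{i<j}(u_j-u_i)=\mathbb E[D\,\mathbf 1_{a<j}]$, where
$$D=\begin{cases}x_a-x_b&\text{if }X_a-X_b<\theta(x_a-x_j),\\ x_a-x_j&\text{otherwise.}\end{cases}$$
The second case contributes a strictly positive amount, since $f>0$. It remains to show that the first case contributes a nonnegative amount.

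Split the first case into the disjoint events
$$E_{ik}=\{a=i,\ b=k,\ X_i-X_k<\theta(x_i-x_j)\},\qquad i<j,\quad k\notin\{i,j\}.$$
Negative contributions come only from $E_{ki}$ with $i<k<j$. On that event $D=-(x_i-x_k)$, while on $E_{ik}$ we have $D=x_i-x_k$.

Swapping the scores $X_i$ and $X_k$ maps $E_{ki}$ into $E_{ik}$, because $x_k-x_j<x_i-x_j$. The swap preserves volume. It does not decrease the joint density, because log-concavity gives
$$f(s-\theta x_i)f(t-\theta x_k)\ge f(t-\theta x_i)f(s-\theta x_k)\qquad(s>t).$$
Indeed, the arguments on the left have the same sum as those on the right and lie between them. Therefore $\Pr(E_{ik})\ge\Pr(E_{ki})$, and every negative contribution is offset. This proves (b), and hence (P2). Score swaps of this kind are also used in [1].

### 4.2 Continuity and monotonicity

Use the same noise for all $\theta$. At any given $\theta$, ties have probability zero, so the ranking is almost surely constant near $\theta$. For each noise vector, the ranking is correct once $\theta$ is large. Dominated convergence gives (C).

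Suppose that, in some subset of the candidates, $i$ wins at $\theta$ and $k$ wins at $\theta'>\theta$. Adding the two score comparisons gives $(\theta'-\theta)(x_k-x_i)\ge0$, so the winner's value never decreases. In the full pool the winner changes with positive probability, since $p_1'>0$. This gives (M).

### 4.3 The first position

As in [1], we split according to the candidate $k$ ranked first. Let $J_k$ and $M_k$ be the winner and the winning score when $k$ is deleted. Their joint density at $(i,m)$ is $r_i(m)\prod_{l\ne k}F_l(m)$. Hence
$$v_k(m):=\mathbb E[x_{J_k}\mid M_k=m]=\frac{\sum_{i\ne k}x_i\,r_i(m)}{\sum_{i\ne k}r_i(m)},\qquad \mathbb E\,v_k(M_k)=u_k.$$
Candidate $k$ is first when $X_k>M_k$, and then $J_k$ is second. Since $X_k$ is independent of $(J_k,M_k)$, equation (1) becomes
$$\Delta=\sum_k\mathbb E\big[(u_k-x_{J_k})\mathbf 1_{X_k>M_k}\big]=\sum_k\mathbb E\big[(v_k(M_k)-u_k)F_k(M_k)\big].$$

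It suffices to show that each $v_k-u_k$ is negative to the left of some point $m_k$ and positive to its right. The $k$th summand then equals
$$\mathbb E\big[(v_k(M_k)-u_k)\,(F_k(M_k)-F_k(m_k))\big]>0.$$

**Gaussian and logistic noise, any $n\ge3$.** For Gaussian noise, (2) reads
$$1/r(z)=\int_0^\infty e^{zs-s^2/2}\,ds.$$
The second derivative of its logarithm is the variance of the density proportional to $e^{zs-s^2/2}$ on $s>0$. So $r$ is strictly log-concave. (This is Sampford's inequality [5], which [1] also uses.) For logistic noise, $r(z)=1/(1+e^z)$ is strictly log-concave as well.

In both cases, $r_i(m)/r_l(m)$ is therefore strictly increasing in $m$ whenever $i<l$. By (LR), the continuous function $v_k$ is strictly increasing. It thus crosses its mean $u_k$ as required.

**Laplace noise, $n=3$.** Take $f(z)=e^{-|z|}/2$. Then $r(z)=1$ for $z\le0$, and $r(z)=1/(2e^z-1)$ for $z\ge0$.

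Let $i<l$ be the two candidates other than $k$. Put $\delta=\theta(x_i-x_l)$ and $z=m-\theta x_l$. Given $M_k=m$, the odds that $i$ beats $l$ are
$$\rho(z)=\frac{r(z-\delta)}{r(z)}=\begin{cases}1,&z\le0,\\ 2e^z-1,&0\le z\le\delta,\\ \dfrac{2e^z-1}{2e^{z-\delta}-1},&z\ge\delta.\end{cases}$$
Thus $\rho$ equals $1$ up to $0$, increases strictly on $[0,\delta]$, and exceeds $e^\delta$ from $\delta$ on. The sign of $v_k-u_k$ is that of $\rho-\omega$, where $\omega$ is the unconditional odds. So it suffices to check that $1<\omega\le e^\delta$.

The difference of two independent Laplace variables has density $(1+|t|)e^{-|t|}/4$. Hence $l$ beats $i$ with probability $(2+\delta)e^{-\delta}/4$, and
$$\omega=\frac{4e^\delta}{2+\delta}-1>1.$$
The bound $\omega\le e^\delta$ is equivalent to $(2-\delta)e^\delta\le2+\delta$. This holds because the two sides agree at $0$ and their derivatives satisfy $(1-\delta)e^\delta\le1$.

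## 5. The Mallows model

Let $\phi=1+\theta$ and $q=1/\phi$. In the Mallows model, a ranking has probability proportional to $q^{\operatorname{inv}(\pi)}$, where $\operatorname{inv}$ counts inversions. Condition (C) is immediate.

Write $Z_m=1+q+\dots+q^{m-1}$ and $p_{ik}=\Pr(\pi_1=i,\pi_2=k)$. Like [1], we use two elementary facts.

- Placing $i$ first creates exactly $i-1$ inversions. So $p_i=q^{i-1}/Z_n$, and given $\pi_1=i$ the others follow the Mallows model on $n-1$ candidates.
- Swapping the first two entries changes the number of inversions by one. So $p_{ki}=q\,p_{ik}$ for $i<k$.

Let
$$L_i=\mathbb E\,x_{\pi_1}-u_i=\sum_{k\ne i}p_{ik}(x_i-x_k)$$
be the expected loss from deleting $i$. For any weights $w_i$, pairing terms gives
$$\sum_iw_iL_i=\sum_{i<k}p_{ik}(x_i-x_k)(w_i-qw_k).\tag{3}$$

**Condition (P1).** With $w_i=1-p_i$, the left side of (3) is $\Delta$. These weights increase strictly in $i$, and $w_1=qZ_{n-1}/Z_n=qw_n$. Hence
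$$w_i\ge w_1=qw_n\ge qw_k.$$
The last inequality is strict for $k=2<n$, so $\Delta>0$.

**Condition (a) of Lemma 3.** With $Y_j=1+\phi+\dots+\phi^{j-1}$,
$$\sum_{i<j}(p_i-p_j)=p_j(Y_j-j)=\frac{1-j/Y_j}{1+(q+\dots+q^{n-j})/Y_j}.$$
The numerator is positive and strictly increasing in $\phi$. The denominator is nonincreasing in $\phi$.

**Condition (b) of Lemma 3.** We need $\sum_{i<j}(L_i-L_j)>0$. Taking $w_i=\mathbf 1_{i<j}$ in (3) gives $\sum_{i<j}L_i>0$, which settles the case $L_j\le0$.

Suppose $L_j>0$. Write $L_i=p_i(x_i-V_i)$, where $V_i=\mathbb E[x_{\pi_2}\mid\pi_1=i]$. This is an average of the sorted values other than $x_i$, with weights that do not depend on $i$. For $i<j$ we therefore have $V_i\le V_j$. Also $x_i>x_j$ and $p_i>p_j$, so $L_i>L_j$. This proves (b), and hence (P2).

**Condition (M).** For two consecutive available candidates, consider the winning probability of the worse divided by that of the better. By (LR), it suffices to show that each such ratio increases strictly with $q$.

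With nobody deleted, the ratio is $q$. With $s$ deleted, candidate $i$ wins with probability
$$p_i+p_{si}=\frac{q^{i-1}}{Z_nZ_{n-1}}\times\begin{cases}Z_{n-1}+q^{s-1},&i<s,\\ Z_{n-1}+q^{s-2},&i>s.\end{cases}$$
The ratio is again $q$, except for the pair $s-1,\,s+1$, where it is
$$q\left(1-\frac{1-q^{n-1}}{Z_{n-1}+q^{s-1}}\right).$$
Both factors are positive and strictly increasing in $q$. This completes the proof of Theorem 2. ∎
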